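\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\pn{\medskip\par\noindent}
\def\ZZ{\mathbf{Z}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\abs#1{\left\vert #1\right\vert}
\def\half{\lfloor m/2\rfloor}
\DeclareMathOperator{\sgn}{sgn}

\title{Log-concavity of Conway polynomials of two-bridge links\\ in the Fibonacci basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the coefficients of the Conway polynomial of a two-bridge link in the
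Fibonacci basis are log-concave in absolute value, and we determine which of them vanish.
This settles, in a stronger form, the unimodality and convexity conjectures of Koseleff and Pecker.
It implies Banfield's 2022 theorem on the log-concavity of the Alexander coefficients,
together with a sharp quantitative refinement.
Our log-concavity theorem also holds for a family of arborescent links.
Finally, we find the maximum of every Conway and Alexander coefficient
over the two-bridge links of given degree and leading coefficient.
\pn
{\bf MSC2020}: 57K10, 57K14, 05A20
\pn
{\bf Keywords}: two-bridge link, Conway polynomial, Alexander polynomial, Fibonacci polynomial, log-concavity
\end{abstract}

\begin{center}
\parbox{12cm}{\small\tableofcontents}
\end{center}

\section{Introduction}

This paper studies the expansion of the Conway polynomial of a two-bridge link
\begin{equation}\label{expansion}
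\nabla(z)=\sum_{k=0}^{\half}c_{m-2k}z^{m-2k}
=c_m\sum_{j=0}^{\half}(-1)^j\alpha_j f_{m+1-2j}(z),\qquad \alpha_0=1,
\end{equation}
in the Fibonacci polynomials $f_0=0$, $f_1=1$, $f_{n+1}=zf_n+f_{n-1}$.
If $A_0,\ldots,A_m$ are the absolute values of the Alexander coefficients, then
$A_j=A_0(\alpha_0+\cdots+\alpha_j)$ for $j\le m/2$.
\pn
Koseleff and Pecker \cite[Theorem 4.6]{KP} showed that the $\alpha_j$ are nonnegative, and that a zero
term is followed only by zeros. This is a form of Hartley's trapezoidal theorem \cite{Ha}.
After examining all two-bridge links with at most 20 crossings, they conjectured that
$(\alpha_j)$ is unimodal (\cite[Conjecture 6.1]{KP}, see also \cite{KP0}).
Since then, Chen \cite{Ch} has bounded the number of vanishing $\alpha_j$ of a two-bridge knot by means of the signature,
and Banfield \cite{Ba} has proved that the partial sums $A_j$ are log-concave,
as Stoimenow \cite{St} predicts for all alternating links.
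Neither result implies unimodality. We prove that the sequence $(\alpha_j)$ itself is log-concave.
\pn
In section 2 we study an interlacing relation between polynomials written in the Chebyshev basis.
It is a variant of the synchronicity of Gross, Mansour, Tucker and Wang \cite{GMTW},
which Banfield applied to the $A_j$.
The new step is Proposition \ref{key}: in the Chebyshev basis, interlacing is preserved by any number of
steps of the Chebyshev recurrence.
\pn
In section 3 we apply this to the links obtained by plumbing twisted annuli along a forest,
the annulus at the vertex $v$ having $b_v\ne0$ full twists.
Two-bridge links correspond to paths.
\pn
{\bf Theorem \ref{forest}.}
{\em Suppose that each vertex $v$ of degree at least $3$ has at most $\abs{b_v}$ neighbours whose weight
has the sign of $b_v$. Then $(\alpha_j)$ is nonnegative and log-concave, without internal zeros.
Three consecutive positive terms in geometric progression are equal.}
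\pn
The knot $8_5$ shows that the hypothesis cannot be omitted, even for alternating knots.
\pn
In section 4 we obtain our main result. It concerns the link $C(2b_1,-2b_2,\ldots,(-1)^{m-1}2b_m)$.
\pn
{\bf Theorem \ref{main}.}
{\em Let $L$ be the greatest number of consecutive $b_i$ that are all equal to $1$ or all equal to $-1$, and
let $h=\min(\half,m-L)$. Then
\begin{enumerate}
\item $\alpha_j>0$ for $j\le h$, and $\alpha_j=0$ for $j>h$.
\item $\alpha_j^2\ge\alpha_{j-1}\alpha_{j+1}$ for $0<j<h$, with equality only if
$\alpha_{j-1}=\alpha_j=\alpha_{j+1}$.
\end{enumerate}
In particular, the sequence $(\alpha_j)$ is unimodal.}
\pn
We also improve the bound of \cite[Theorem 4.4]{KP} to one that is attained for every value of $\abs{c_m}$.
\pn
{\bf Theorem \ref{bound}.}
{\em For $1\le k\le m/2$ we have
$\abs{c_{m-2k}}\le\binom{m-k-1}{k}\abs{c_m}+\binom{m-k-1}{k-1}$.}
\pn
In section 5 we turn to Alexander polynomials. We deduce the convexity conjecture \cite[Conjecture 6.2]{KP},
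an exact form of Chen's inequality, and the following refinement of Banfield's theorem.
\pn
{\bf Theorem \ref{alex}.}
{\em For the links of Theorem \ref{forest}, and for $1\le j\le m/2$,}
$$A_j^2-A_{j-1}A_{j+1}\ge A_0(A_j-A_{j-1})\ge0.$$
Beyond two-bridge links, Murasugi \cite{Mu} proved the trapezoidal property for a family of alternating plumbings along trees,
and Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} proved it for diagrammatic plumbings of special alternating links.
Log-concavity of the $A_j$ is known for special alternating links by Hafner, M\'esz\'aros and Vidinas \cite{HMV},
with recent refinements by Gao and Yuan \cite{GY}, and it is automatic when all the roots of the Alexander polynomial are positive (see \cite{HM}).
Theorem \ref{alex} allows branching together with weights of mixed signs, and to our knowledge it gives
new cases of Stoimenow's conjecture.
We end the section with sharp upper bounds for all the $A_j$ of a two-bridge link,
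which extend those of Nakanishi and Suketa \cite{NS}.
\pn
Section 6 contains two open questions.

\section{Interlacing polynomials}

Let $u_n$, $n\in\ZZ$, be the Chebyshev polynomials given by
$u_0=0$, $u_1=1$, $u_{n+1}=xu_n-u_{n-1}$. They satisfy
\begin{equation}\label{cheb}
u_n(q+q^{-1})=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad u_{-n}=-u_n,\qquad f_n(\ii x)=\ii^{\,n-1}u_n(x),
\end{equation}
where $\ii^2=-1$. The first identity gives the Clebsch--Gordan rule
\begin{equation}\label{CG}
u_{k+1}u_n=u_{n-k}+u_{n-k+2}+\cdots+u_{n+k},\qquad k\ge0,\ n\in\ZZ.
\end{equation}
The {\em coordinates} of a real polynomial $\sum_{n\ge1}w_nu_n$ are the numbers $w_n$, and we put
$w_n=0$ for $n\le0$. For a character of $SL_2$ they are the multiplicities of the irreducible
representations; see Okounkov \cite{Ok} for log-concavity questions about such multiplicities.
Intervals of indices are always intervals of $\ZZ$.

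\begin{definition}
Let $X$ and $Y$ be polynomials, one even and the other odd (the zero polynomial is both), and let
$(w_n)$ be the coordinates of $X+Y$. We say that $X$ and $Y$ {\em interlace}, and write $X\sim Y$,
if the $w_n$ are nonnegative and
\begin{itemize}
\item[(S)] $w_aw_d\le w_{a+2}w_{d-2}$ whenever $d\ge a+2$;
\item[(E)] if $w_{n-2},w_n,w_{n+2}$ are positive and in geometric progression, then they are equal.
\end{itemize}
We say that $X$ is {\em regular} if $X\ne0$ and $X\sim0$.
\end{definition}

By (S), the nonzero coordinates of a regular polynomial have indices $\mu,\mu+2,\ldots,\nu$ and form a
log-concave sequence. If $X\sim Y$ and $X\neq0$, then $X$ is regular.

\begin{lemma}\label{local}
Let $(w_n)$ be a nonnegative sequence with finite support contained in $\{1,2,\ldots\}$.
\begin{enumerate}
\item If the support is an interval and $w_{n-1}w_{n+2}\le w_nw_{n+1}$ for all $n\ge2$, then {\rm(S)} holds.
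\item If the support contains integers of both parities and {\rm(S)} holds for $d-a$ odd,
then the support is an interval and {\rm(S)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The ratio $w_{n+2}/w_n$ is nonincreasing as $n$ runs through the support. If $w_aw_d>0$ and
$d\ge a+2$, then $d-2$ is in the support, and $w_d/w_{d-2}\le w_{a+2}/w_a$.

2. Let $a<d$ be in the support, with $d-a$ odd. If $d-a\ge3$, then $a+2$ and $d-2$ are in the support.
By induction on $d-a$, the support contains $[a,d-2]\cup[a+2,d]=[a,d]$.
Two elements of the same parity can both be joined in this way to an element of the other parity.
Hence the support is an interval, and the first part applies.
\end{proof}

The next lemma is the analogue of the addition rule for synchronized sequences of \cite{GMTW}.

\begin{lemma}\label{sum}
If $X\ne0$, $X\sim Y'$ and $X\sim Y''$, then $X\sim Y'+Y''$.
\end{lemma}

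\begin{proof}
We may suppose that $Y'$ and $Y''$ are nonzero. Let $w'$, $w''$ and $w$ be the coordinates of
$X+Y'$, $X+Y''$ and $X+Y'+Y''$. When $d-a$ is odd, the inequality (S) for $w$ is the sum of the
inequalities for $w'$ and $w''$. By Lemma \ref{local}, $w$ satisfies (S) and its support is an interval.

Condition (E) is known for the coordinates of $X$. Suppose that $w_{n-2},w_n,w_{n+2}$ are positive
coordinates of $Y'+Y''$, in geometric progression of ratio $\rho$. Then $w_{n\pm1}>0$, and
$$w_{n-2}w_{n+1}\le w_nw_{n-1},\qquad w_{n-1}w_{n+2}\le w_{n+1}w_n .$$
Thus $w_{n+1}/w_{n-1}=\rho$ and both relations are equalities. They are therefore equalities for $w'$ and
for $w''$. So $(w'_{n-2},w'_n,w'_{n+2})$ and $(w''_{n-2},w''_n,w''_{n+2})$ are geometric progressions of
ratio $\rho$. One of them is positive, whence $\rho=1$.
\end{proof}

To a pair $(X,Y)$ we attach the polynomials
$$Z_k=u_{k+1}X+u_kY,\qquad k\ge0 .$$
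They satisfy $Z_0=X$, $Z_1=xX+Y$ and $Z_{k+2}=xZ_{k+1}-Z_k$.

\begin{proposition}\label{key}
If $X\ne0$ and $X\sim Y$, then $Z_k\sim Z_{k+1}$ for every $k\ge0$.
\end{proposition}

\begin{proof}
Let $w$ be the coordinates of $X+Y$, and let $p$ be the parity of the indices of the nonzero coordinates of $X$.
Congruences are modulo 2. We set
$$\hat w_j=w_j-w_{-j},\qquad g_j=\hat w_j+\hat w_{j+1},\qquad S(\ell,r)=\sum_{j=\ell}^r\hat w_j,\qquad
\ell^*=\max(\ell,1-\ell).$$
Note that $\hat w_j=w_j$ for $j\ge0$. Since $\hat w$ is odd, we have
\begin{equation}\label{fold}
S(\ell,r)=\sum_{j=\ell^*}^r w_j\qquad\text{if }\ell\le r\text{ and }\ell+r\ge2 .
\end{equation}
Let $n\ge1$ with $n+k\equiv p$. By (\ref{CG}), the $n$-th coordinate of $u_{k+1}X$ is the sum of the
$\hat w_j$ with $j\equiv p$ and $\abs{j-n}\le k$. That of $u_kY$ is the sum of the $\hat w_j$ with
$j\not\equiv p$ and $\abs{j-n}\le k-1$. Hence the $n$-th coordinate of $Z_k$ is
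$$z_n=S(n-k,n+k).$$
The coordinates of $Z_k+Z_{k+1}$ are thus $v_n=S(\ell_n,r_n)\ge0$ for $n\ge1$, where $(\ell_n,r_n)$ is $(n-k,n+k)$ if
$n+k\equiv p$, and $(n-k-1,n+k+1)$ otherwise. Both $\ell_n$ and $r_n$ are nondecreasing, and $r_n\equiv p$.

\pn{\em Step 1: the support of $v$ is an interval.}
Let $\mu$ and $\nu$ be the least and the greatest element of the support of $w$. This support is $[\mu,\nu]$ if
$Y\ne0$, and $\{\mu,\mu+2,\ldots,\nu\}$ with $\mu\equiv p$ if $Y=0$.
By (\ref{fold}), $v_n>0$ implies $r_n\ge\mu$ and $\ell_n^*\le\nu$.
Conversely, under these two conditions $\min(r_n,\nu)$ lies in $[\ell_n^*,r_n]$ and in the support of $w$, so $v_n>0$.
The conditions read $r_n\ge\mu$ and $1-\nu\le\ell_n\le\nu$, and they define an interval.

\pn{\em Step 2: condition {\rm(S)}.}
From now on $n+k\equiv p$, $\ell=n-k$ and $r=n+k$. Whenever all the indices of $v$ and $z$ are positive, we have $v_n=z_n$ and
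\begin{equation}\label{steps}
v_{n+1}=z_n+g_{r+1}=z_{n+2}+g_\ell,\qquad v_{n-1}=z_n+g_{\ell-2}=z_{n-2}+g_{r-1}.
\end{equation}
Consequently
$$v_{n-1}v_n-v_{n-2}v_{n+1}=g_{r-1}z_n-g_{r+1}z_{n-2},\qquad
v_nv_{n+1}-v_{n-1}v_{n+2}=g_\ell z_n-g_{\ell-2}z_{n+2}.$$
By Lemma \ref{local}, it is enough to prove
\begin{align}
g_{r+1}z_{n-2}&\le g_{r-1}z_n\qquad(n\ge3),\label{right}\\
g_{\ell-2}z_{n+2}&\le g_\ell z_n\qquad\quad(n\ge2).\label{left}
\end{align}
For (\ref{right}), let $I=[(\ell-2)^*,r-2]$, so that $z_{n-2}=\sum_{j\in I}w_j$. By (S),
\begin{equation}\label{termR}
w_jw_d\le w_{j+2}w_{d-2}\qquad\text{for } j\in I,\ d\in\{r+1,r+2\}.
\end{equation}
We add these inequalities. Since $\ell^*\le(\ell-2)^*+2$, we have $\sum_{j\in I}w_{j+2}\le z_n$, and (\ref{right}) follows.

For (\ref{left}) there are three cases.
\begin{itemize}
\item If $\ell\ge2$, then (S), applied with $a=\ell-2$ and $a=\ell-1$, gives
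\begin{equation}\label{termL1}
g_{\ell-2}w_{j+2}\le g_\ell w_j\qquad\text{for }\ell\le j\le r .
\end{equation}
The sum of these inequalities is (\ref{left}).
\item If $\ell=0$ or $\ell=1$, then $g_{\ell-2}\le0\le g_\ell$, and (\ref{left}) is clear.
\item If $\ell\le-1$, let $\lambda=1-\ell\ge2$. Then $g_\ell=-g_{\lambda-2}$ and $g_{\ell-2}=-g_\lambda$,
so we must show that $g_{\lambda-2}z_n\le g_\lambda z_{n+2}$.
The interval $[\lambda,r]$ has $2n$ elements. By (\ref{fold}) and (\ref{steps}),
$$z_n=g_\lambda+\sum_{j=\lambda+2}^rw_j,\qquad
z_{n+2}=g_{\lambda-2}+z_n+g_{r+1}\ge g_{\lambda-2}+\sum_{j=\lambda+2}^rw_{j-2}.$$
The result follows, because (S), applied with $a=\lambda-2$ and $a=\lambda-1$, gives
\begin{equation}\label{termL2}
g_{\lambda-2}w_j\le g_\lambda w_{j-2}\qquad\text{for }\lambda+2\le j\le r .
\end{equation}
\end{itemize}

\pn{\em Step 3: condition {\rm(E)}.}
This condition concerns each $Z_k$ separately, and it holds for $Z_0=X$. Let $k\ge1$, and suppose that
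$z_{n-2},z_n,z_{n+2}$ are positive and in geometric progression of ratio $\rho\ne1$. In particular $n\ge3$.
By (\ref{steps}), the relation $z_{n+2}-z_n=\rho(z_n-z_{n-2})$ becomes
$$g_{r+1}-\rho g_{r-1}=g_\ell-\rho g_{\ell-2}.$$
The left side is nonpositive by (\ref{right}), and the right side is nonnegative by (\ref{left}).
So both vanish, and all the inequalities used to prove (\ref{right}) and (\ref{left}) are equalities.

Suppose that $g_{r-1}>0$. Adding the equalities (\ref{termR}) over $d$, we get $w_{j+2}=\rho w_j$ for $j\in I$.
Choosing $j\in I$ with $w_j>0$, we then get $w_d=\rho w_{d-2}$ for $d=r+1,r+2$.
As $k\ge1$ and $n\ge3$, the interval $I$ contains $r-3$ and $r-2$.
Hence $(w_{r-3},w_{r-1},w_{r+1})$ and $(w_{r-2},w_r,w_{r+2})$ are geometric progressions of ratio $\rho$.
One of them is positive, which contradicts (E) for $w$.

Suppose that $g_{r-1}=0$, that is $w_{r-1}=w_r=0$. Then $g_{\ell-2}=z_{n-2}-z_n\ne0$.
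The relation $g_\ell=\rho g_{\ell-2}$ excludes $\ell=0$ and $\ell=1$.
If $\ell\ge2$, the equalities (\ref{termL1}) give $w_{j+2}=\rho w_j$ for $\ell\le j\le r$.
If $\ell\le-1$, the equalities (\ref{termL2}) give $w_{j-2}=\rho w_j$ for $\lambda+2\le j\le r$.
In both cases $w$ vanishes on $[\ell^*,r]$, which contradicts $z_n>0$.
\end{proof}

To handle products, we write $X\approx Y$ when $CX\sim CY$ for every regular polynomial $C$.
This relation is symmetric, it implies $X\sim Y$, and we have $1\approx0$.

\begin{corollary}\label{rules}
Suppose that $X\ne0$ and $X\approx Y$.
\begin{enumerate}
\item If $X\approx Y'$, then $X\approx Y+Y'$.
\item If $P\approx Q$, then $XP\approx XQ$. In particular $X\approx0$.
\item $Z_k\approx Z_{k+1}$ for all $k\ge0$. Moreover $X\approx xX$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C$ be regular. Assertion 1 is Lemma \ref{sum} applied to $CX$. Assertion 2 holds because $CX$ is regular.
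Proposition \ref{key} applied to $(CX,CY)$ gives $Z_k\approx Z_{k+1}$.
Since $X\approx0$, we may also take $Y=0$ and $k=0$, which gives $X\approx xX$.
\end{proof}

\section{Conway polynomials of plumbed links}

Let $T$ be a forest with $m$ vertices, each vertex $v$ having a weight $b_v\in\ZZ-\{0\}$.
A {\em matching} of $T$ is a set $M$ of disjoint edges, and we write $v\notin M$ if no edge of $M$ contains $v$. We define
\begin{equation}\label{match}
\nabla_T(z)=\sum_M\ \prod_{v\notin M}b_vz .
\end{equation}
Take an unknotted annulus with $b_v$ full twists for each vertex, plumb these annuli along the edges of $T$, and form
the boundary connected sum of the resulting surfaces. The Seifert matrix $V$ has diagonal $(b_v)$.
For each edge $vv'$, one of $V_{vv'},V_{v'v}$ is $\pm1$ and the other is $0$, and all remaining entries vanish.
As $T$ has no cycle, the expansion of $\det(t^{1/2}V-t^{-1/2}V^{\rm T})$ is (\ref{match}) with $z=t^{1/2}-t^{-1/2}$.
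Thus $\nabla_T$ is the Conway polynomial of the boundary link, up to a global sign depending on conventions.

Every oriented two-bridge link has a Conway form $C(2b_1,-2b_2,\ldots,(-1)^{m-1}2b_m)$ with $b_i\in\ZZ-\{0\}$.
Its Conway polynomial is the Euler continuant $\nabla_T$, where $T$ is the path with weights $b_1,\ldots,b_m$
(see \cite[Theorem 8.7.4]{Cr} and \cite[section 3]{KP}).

For any $T$ we define $c_{m-2k}$ and $\alpha_j$ by (\ref{expansion}), so that $c_m=\prod b_v$. Let
$P_T(x)=\sgn(c_m)\,\ii^{-m}\nabla_T(\ii x)$, and let $\eps_{vv'}=\sgn(b_vb_{v'})$. By (\ref{cheb}) and (\ref{match}),
\begin{equation}\label{PT}
P_T=\abs{c_m}\sum_{j=0}^{\half}\alpha_ju_{m+1-2j}
=\sum_M\ \prod_{vv'\in M}(-\eps_{vv'})\prod_{v\notin M}\abs{b_v}x .
\end{equation}

\begin{theorem}\label{forest}
Suppose that each vertex $v$ of degree at least $3$ has at most $\abs{b_v}$ neighbours whose weight
has the sign of $b_v$. Then $(\alpha_j)$ is nonnegative and log-concave, without internal zeros.
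Three consecutive positive terms in geometric progression are equal.
\end{theorem}

\begin{proof}
By (\ref{PT}), it suffices to prove that $P_T\approx0$. Since $P_T$ is the product of the polynomials of the
components of $T$, Corollary \ref{rules} allows us to assume that $T$ is a tree.
We root it at a vertex of degree at most 1.

Let $T_v$ be the subtree formed by $v$ and its descendants. Let $P_v=P_{T_v}$, and let $Q_v=\prod_cP_c$,
where $c$ runs over the children of $v$. These polynomials are nonzero. Put $R_c=Q_v/P_c$.
Sorting the matchings of $T_v$ by the edge that contains $v$, we obtain
\begin{equation}\label{rec}
P_v=\abs{b_v}xQ_v-\sum_c\eps_{vc}R_cQ_c .
\end{equation}
Let $e_v=1$ if $v$ has a parent whose weight has the sign of $b_v$, and $e_v=0$ otherwise.
We prove the following by induction, starting from the leaves.
\begin{itemize}
\item[(a)] $Q_v\approx P_v$.
\item[(b)] If $e_v=1$, there are a pair $X\approx Y$ with $X\ne0$, and $k\ge0$, such that $(Q_v,P_v)=(Z_k,Z_{k+1})$.
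\end{itemize}
By Corollary \ref{rules}, when $e_v=1$ assertion (b) implies (a), and also $P_v\approx Z_{k+2}=xP_v-Q_v$.

Assume (a) and (b) for the children of $v$. Let $s$ be the number of children $c$ with $\eps_{vc}=1$.
Put $Q'_c=xP_c-Q_c$ for these children, and $Q'_c=Q_c$ for the others. Then $P_c\approx Q'_c$ for every $c$.
Multiplying by the factors of $R_c$ one at a time, we get $Q_v\approx R_cQ'_c$.
In the same way $Q_v\approx0$, and therefore $Q_v\approx xQ_v$.

If $\abs{b_v}\ge s+e_v$, let
$$Y=(\abs{b_v}-s-e_v)\,xQ_v+\sum_cR_cQ'_c .$$
Then $Q_v\approx Y$ by Corollary \ref{rules}, and $P_v=e_vxQ_v+Y$ by (\ref{rec}).
If $e_v=0$, this is (a). If $e_v=1$, this is (b) with $X=Q_v$ and $k=0$.

If $\abs{b_v}<s+e_v$, the hypothesis shows that $v$ has degree at most 2.
Hence $\abs{b_v}=1$, and $v$ has exactly two neighbours, both of its own sign.
It is not the root, so $e_v=1$ and $v$ has a single child $c$, with $e_c=1$.
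If $(Q_c,P_c)=(Z_k,Z_{k+1})$, then $(Q_v,P_v)=(P_c,xP_c-Q_c)=(Z_{k+1},Z_{k+2})$, which is (b).

At the root, (a) and Corollary \ref{rules} give $P_T\approx0$.
\end{proof}

\begin{example}\label{ex85}
Take a path with five vertices of weight $1$, and attach a leaf of weight $-1$ to its middle vertex.
This vertex violates the hypothesis. We find
$$P_T=xu_6+u_3^2=u_7+2u_5+u_3+u_1,$$
and the sequence $(1,2,1,1)$ is not log-concave. Here $\nabla_T=1-z^2-3z^4-z^6$ is the Conway polynomial of the alternating knot $8_5$.
\end{example}

\section{Inequalities for two-bridge links}

In this section $T$ is the path with vertices $1,\ldots,m$ and weights $b_1,\ldots,b_m$.
The edge joining $i$ and $i+1$ is denoted by $i$.

\begin{theorem}\label{main}
Let $L$ be the greatest number of consecutive $b_i$ that are all equal to $1$ or all equal to $-1$, and
let $h=\min(\half,m-L)$. Then
\begin{enumerate}
\item $\alpha_j>0$ for $j\le h$, and $\alpha_j=0$ for $j>h$.
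\item $\alpha_j^2\ge\alpha_{j-1}\alpha_{j+1}$ for $0<j<h$, with equality only if
$\alpha_{j-1}=\alpha_j=\alpha_{j+1}$.
\end{enumerate}
In particular, the sequence $(\alpha_j)$ is unimodal.
\end{theorem}

\begin{proof}
A path has no vertex of degree at least 3, so Theorem \ref{forest} applies. It remains to show that
$\alpha_j=0$ for $j>m-L$, and that $\alpha_j>0$ for some $j\ge h$. We may assume that $m\ge2$.

Let $\theta_i=1-1/(b_ib_{i+1})$. We have $\theta_i\ge0$, with equality exactly when $b_i=b_{i+1}=\pm1$. By (\ref{PT}),
$$\frac{P_T}{\abs{c_m}}=\sum_Mx^{m-2\abs M}\prod_{i\in M}(\theta_i-1)=\sum_N\ \Pi_N\prod_{i\in N}\theta_i .$$
Here $N$ runs over the matchings, and $\Pi_N=\prod u_{n+1}$, where $n$ runs over the sizes of the components left
after deleting the vertices covered by $N$. Indeed, $u_{n+1}$ is the polynomial of the path with $n$ weights equal to 1.
By (\ref{CG}), for $A,B\ge0$,
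\begin{equation}\label{CG2}
u_{A+1}u_{B+1}=\sum u_{n+1},\qquad n=\abs{A-B},\ \abs{A-B}+2,\ \ldots,\ A+B .
\end{equation}
So there is no cancellation: $\alpha_j>0$ if and only if $u_{m+1-2j}$ occurs in $\Pi_N$ for some matching $N$
whose edges all have $\theta_i>0$.

Such a matching has no edge inside a run of $L$ equal weights $\pm1$. Suppose that it has $e$ edges with exactly one end in the run.
Then one component has at least $L-e$ vertices, and the others have at most $m-L-e$ vertices in all.
By (\ref{CG2}), if $u_{m+1-2j}$ occurs in $\Pi_N$, then $m-2j\ge2L-m$. This proves that $\alpha_j=0$ for $j>m-L$.

Let us call $i\in[0,m]$ a {\em cut} if $i=0$, $i=m$ or $\theta_i>0$.
If some cut satisfies $\abs{m-2i}\le1$, then $\Pi_{\{i\}}=u_iu_{m-i}$ contains $u_1$ or $u_2$, and $\alpha_{\half}>0$.
Otherwise there are two consecutive cuts $i<i'$ with $2i\le m-2$ and $2i'\ge m+2$.
Then $b_{i+1}=\cdots=b_{i'}=\pm1$, and $L'=i'-i$ satisfies $2\le L'\le L$.
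\begin{itemize}
\item If $i=0$ and $i'=m$, then $h=0$ and there is nothing to prove.
\item If exactly one of $i,i'$ is an edge, let $N$ consist of this edge. Then $\Pi_N=u_{L'}u_{m-L'}$ contains
$u_{2L'-m+1}$, so $\alpha_{m-L'}>0$.
\item If both are edges, let $N=\{i,i'\}$. Then $\Pi_N=u_{A+1}u_{B+1}u_{C+1}$ with $A=i-1$, $B=L'-2$, $C=m-i'-1$, and the
inequalities on $i,i'$ say that $\abs{A-C}\le B$.
If $B\ge A+C$, then $\Pi_N$ contains $u_{B-A-C+1}=u_{2L'-m+1}$, so $\alpha_{m-L'}>0$.
If $B<A+C$, then $u_{A+1}u_{C+1}$ contains some $u_{n+1}$ with $\abs{n-B}\le1$. Hence $\Pi_N$ contains $u_1$ or $u_2$,
and $\alpha_{\half}>0$.
\end{itemize}
Both $m-L'$ and $\half$ are at least $h$, which completes the proof.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.6]{KP} uses only $\abs{b_ib_{i+1}}\ge1$. Log-concavity depends on the weights being integers.
For the weights $(1,1,\beta,1,1)$ with $\beta>1$ real, we find $\alpha_1=\alpha_2=2-2/\beta$, and the sequence is
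log-concave only when $\beta\ge2$.
\end{remark}

We now consider the coefficients of $\nabla$ in the monomial basis.

\begin{theorem}\label{bound}
Let $c=\abs{c_m}$. For $1\le k\le m/2$ we have
$$\abs{c_{m-2k}}\le\binom{m-k-1}{k}c+\binom{m-k-1}{k-1}.$$
For every $c\ge1$, the weights $(c,1,1,\ldots,1)$ and $(c,-1,1,\ldots,(-1)^{m-1})$ give equality for all $k$.
\end{theorem}

\begin{proof}
Let $s_i=\log\abs{b_i}$. By (\ref{match}),
$$\frac{\abs{c_{m-2k}}}{c}\le F(s)=\sum_{\abs M=k}\exp\Bigl(-\sum_{i\in M}(s_i+s_{i+1})\Bigr).$$
The function $F$ is convex, so its maximum on the simplex $s_i\ge0$, $\sum s_i=\log c$ is attained at a point
where $s_v=\log c$ for some $v$. The path has $\binom{m-k}{k}$ matchings with $k$ edges. If $N_v$ of them avoid $v$,
then the value of $F$ at this point is
$$\frac1c\binom{m-k}{k}+\Bigl(1-\frac1c\Bigr)N_v .$$
The graph $T-v$ is a subgraph of a path with $m-1$ vertices, so $N_v\le\binom{m-k-1}{k}$, with equality for $v=1$.
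Pascal's rule gives the bound. For the two given families of weights, all the terms of $c_{m-2k}$ have the same sign,
and equality holds at each step.
\end{proof}

\begin{remark}
The bound of \cite[Theorem 4.4]{KP} involves the greatest prime divisor $g$ of $c$. It exceeds the present one by
$(c/g-1)\bigl(\binom{m-k-1}{k-1}-1\bigr)$, which is positive when $c$ is composite and $2\le k<m/2$.
\end{remark}

\section{Consequences for the Alexander polynomial}

Substituting $t^{1/2}=\ii q$ in $\Delta(t)=\nabla_T(t^{1/2}-t^{-1/2})$, we see that $\Delta(t)$ equals
$\sum_{j=0}^m(-1)^jA_jt^j$ up to a unit, where
\begin{equation}\label{PA}
P_T(q+q^{-1})=\sum_{j=0}^mA_jq^{m-2j}.
\end{equation}
By (\ref{cheb}) and (\ref{PT}), we have $A_0=\abs{c_m}$, $A_j=A_{m-j}$, and
\begin{equation}\label{diff}
A_j=A_0(\alpha_0+\cdots+\alpha_j)\qquad\text{for }j\le m/2 .
\end{equation}

\begin{theorem}\label{alex}
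For the links of Theorem \ref{forest}, and for $1\le j\le m/2$,
$$A_j^2-A_{j-1}A_{j+1}\ge A_0(A_j-A_{j-1})\ge0.$$
In particular, the sequence $(A_0,\ldots,A_m)$ is log-concave.
\end{theorem}

\begin{proof}
Let $\delta_j=A_0\alpha_j\ge0$. If $j<\half$, then (\ref{diff}) gives
$$A_j^2-A_{j-1}A_{j+1}=\delta_jA_j-\delta_{j+1}A_{j-1}
=\delta_0\delta_j+\sum_{i=1}^j(\delta_i\delta_j-\delta_{i-1}\delta_{j+1}),$$
and each term of the last sum is nonnegative by Theorem \ref{forest}.
If $j=\half$, then $A_{j+1}\le A_j$, and $A_j^2-A_{j-1}A_{j+1}\ge A_j\delta_j\ge A_0\delta_j$.
The remaining log-concavity inequalities follow by symmetry.
\end{proof}

The inequality is sharp. For the path with $m=2a+1$ and weights $(1,\ldots,1,2,1,\ldots,1)$, the $2$ being in the middle,
all the $\alpha_j$ equal 1, and equality holds for $j<a$.

\begin{corollary}\label{convex}
Let $a_0+\sum_{k=1}^n(-1)^ka_k(t^k+t^{-k})$, with $a_n>0$, be the Alexander polynomial of a two-bridge knot. Let $L$ be
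as in Theorem \ref{main}.
\begin{enumerate}
\item The sequence $(a_0-a_1,\ldots,a_{n-1}-a_n,a_n)$ is log-concave and unimodal.
\item There is $k\le n$ such that $(a_0,\ldots,a_k)$ is concave and $(a_k,\ldots,a_n)$ is convex.
\item $a_0=\cdots=a_\kappa>a_{\kappa+1}>\cdots>a_n$, where $\kappa=\max(0,L-n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $m=2n$ and $a_k=A_{n-k}$. Setting $a_{n+1}=0$, we have $a_k-a_{k+1}=a_n\alpha_{n-k}$ by (\ref{diff}).
Assertions 1 and 3 thus restate Theorem \ref{main}. For assertion 2, choose $k$ for which $a_k-a_{k+1}$ is greatest.
\end{proof}

\begin{remark}
Assertion 2 is \cite[Conjecture 6.2]{KP}, understood as the consequence of unimodality that is drawn there.
That paper has the words convex and concave in the opposite order. We call a sequence convex when its second differences are
nonnegative. With this convention the order above is the correct one, as is shown by the knot $C(2,2,2,2,2,2)$,
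for which $(a_0,\ldots,a_3)=(63,41,11,1)$.
\end{remark}

\begin{remark}
The matrix $V+V^{\rm T}$ is tridiagonal, with diagonal $(2b_i)$ and off-diagonal entries $\pm1$.
By induction, its $i$-th pivot has the sign of $b_i$ and absolute value greater than 1.
Its signature is therefore $\sigma=\sum\sgn b_i$, and $\abs\sigma\ge2L-2n$.
So assertion 3 contains the inequality $\kappa\le\abs\sigma/2$, conjectured by Hirasawa and Murasugi \cite{HM} and proved
for two-bridge knots by Chen \cite{Ch}. The equality case of this inequality is studied in \cite{AJK}.
\end{remark}

\begin{example}
Consider $\Delta=9-7(t+t^{-1})+5(t^2+t^{-2})-2(t^3+t^{-3})$, for which $\nabla=1-5z^2-7z^4-2z^6$.
It satisfies the modulo 2 congruence, the coefficient bounds and the two conjectured conditions of \cite{KP},
and the sequence $(2,5,7,9,7,5,2)$ is log-concave.
However, the differences $(2,3,2,2)$ are not log-concave. By Corollary \ref{convex}, no two-bridge knot has this Alexander polynomial.
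\end{example}

Let $d(a,b)$ be the Delannoy numbers, defined by $d(a,0)=d(0,b)=1$ and
$d(a,b)=d(a-1,b)+d(a,b-1)+d(a-1,b-1)$.

\begin{theorem}
For a two-bridge link and $1\le j\le m-1$, we have
$$A_j\le A_0\,d(j,m-j)-(A_0-1)\,d(j-1,m-j-1).$$
For every $c\ge1$, the link $C(2c,2,\ldots,2)$ has $A_0=c$ and gives equality for all $j$.
\end{theorem}

\begin{proof}
Let $c=A_0$. The coefficients of $P_T$ in the monomial basis are the $\pm c_{m-2k}$.
By Theorem \ref{bound}, they are at most those of
$$G(x)=c\,xf_m(x)+f_{m-1}(x)=c\,f_{m+1}(x)-(c-1)f_{m-1}(x).$$
The powers of $q+q^{-1}$ have nonnegative coefficients. By (\ref{PA}), $A_j$ is thus at most the coefficient of $q^{m-2j}$ in $G(q+q^{-1})$.
The Fibonacci recurrence shows that the coefficient of $q^{m-2j}$ in $f_{m+1}(q+q^{-1})$ is $d(j,m-j)$, and the bound follows.
For the weights $(c,-1,1,\ldots)$, Formula (\ref{PT}) gives $P_T=G$.
\end{proof}

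For a knot, the case $j=1$ is the inequality $a_{n-1}\le(4n-2)a_n+1$ of Nakanishi and Suketa \cite{NS}. The case $j=2$ reads
$$a_{n-2}\le(8n^2-16n+10)\,a_n+4n-5,$$
which improves the bound of \cite[Theorem 5.11]{KP} by $(n-2)(a_n-2)$.

\section{Questions}

By Example \ref{ex85}, the log-concavity of $(\alpha_j)$ does not extend to all alternating knots.
That example uses weights of both signs, and we do not know the answer to the following question.

\begin{question}
Is $(\alpha_j)$ log-concave for every special alternating link?
\end{question}

The Alexander coefficients $(1,3,4,5,4,3,1)$ of $8_5$ are nevertheless log-concave.
This suggests that they may be log-concave under a weaker hypothesis than that of Theorem \ref{forest}.

\begin{question}
Is $(A_j)$ log-concave whenever each vertex $v$ has at most $2\abs{b_v}$ neighbours whose weight has the sign of $b_v$?
\end{question}

\end{document}
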